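# 0–1 LAWS FOR REGULAR CONDITIONAL DISTRIBUTIONS: REDUCTION TO TAIL σ-FIELDS AND TO KOLMOGOROV'S LAW

Claude

*Autonomous unpublished manuscript*

Let $\mathcal A$ be the invariant $\sigma$-field of an analytic equivalence relation on a standard space $(\Omega,\mathcal B)$, let $P$ be any probability measure on $\mathcal B$, and let $\mu$ be a regular conditional distribution for $P$ given $\mathcal A$. It is shown that $\mathcal A$ is contained in a tail $\sigma$-field which coincides with it up to null sets. Moreover, $P$ vanishes on the Borel sets meeting each $\mathcal A$-atom in a countable set if and only if there is an i.i.d. uniform sequence $(X_n)$, independent of $\mathcal A$, such that $\mathcal B=\sigma(\mu,X_1,X_2,\ldots)$ and $\mathcal A\subset\bigcap_n\sigma(\mu,X_n,X_{n+1},\ldots)$. The 0–1 laws for $\mu$ are thereby reduced to Kolmogorov's. Both results are false for coanalytic relations.

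**1. Introduction and motivations.** Fix a probability space $(\Omega,\mathcal B,P)$ and a sub-$\sigma$-field $\mathcal A\subset\mathcal B$. We write $\mu$ for a regular conditional distribution (r.c.d.) for $P$ given $\mathcal A$, when one exists, and $H(\omega)$ for the $\mathcal A$-atom of $\omega$, namely the intersection of the members of $\mathcal A$ containing $\omega$. Put

$$G=\{(x,y):H(x)=H(y)\},\qquad \mathcal N=\{B\in\mathcal B:P(B)=0\}.$$

If $F$ is an equivalence relation on a measurable space, $\mathcal I(F)$ is the $\sigma$-field of measurable unions of $F$-classes. Let $\mathcal A^*=\mathcal I(G)$. A *tail* $\sigma$-field is the intersection of a nonincreasing sequence of countably generated (c.g.) sub-$\sigma$-fields. A *standard* space is a Borel subset of a Polish space, with its Borel $\sigma$-field.

Blackwell and Dubins [5] showed that $\mu(\omega)$ can be very far from being concentrated on $H(\omega)$. Berti and Rigo [2] studied two weaker properties:

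$$\mu(\omega)(H(\omega))\in\{0,1\}\quad\text{for all }\omega\in A_0,\tag{1}$$

$$\mu(\omega)(A)\in\{0,1\}\quad\text{for all }A\in\mathcal A\text{ and }\omega\in A_0.\tag{2}$$

Throughout, $A_0$ stands for some member of $\mathcal A$ of probability 1. They proved (1) when $\mathcal B$ is c.g., $G\in\mathcal B\otimes\mathcal B$ and $\mathcal A=\mathcal A^*$ ([2], Theorem 4 and Corollary 6), and (2) when $\mathcal A$ is a tail $\sigma$-field ([2], Theorem 15). Later they obtained (2) for the symmetric $\sigma$-field [3]; see also [11, 12].

Condition (2) says that $\mu$ is an ergodic decomposition of $P$. In this form, it is known to hold whenever

$$(\Omega,\mathcal B)\text{ is standard and }\mathcal A=\mathcal I(F)\text{ for an analytic equivalence relation }F.\tag{3}$$

This is a theorem of Kechris, of which Louveau and Mokobodzki [10] gave an elementary proof. On a standard space, (3) amounts to $G$ being analytic and $\mathcal A=\mathcal A^*$; see Section 2.1. It covers tail and symmetric $\sigma$-fields, invariant $\sigma$-fields of Borel actions of Polish groups, and all countable intersections of c.g. $\sigma$-fields.

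Our aim is to show that (3) has consequences much stronger than (2). The first is that, whatever $P$ is,

$$\mathcal A\subset\mathcal T\subset\sigma(\mathcal A\cup\mathcal N)\quad\text{for some tail }\sigma\text{-field }\mathcal T.\tag{4}$$

The point of (4) is that the first inclusion is exact. Up to null sets, every sub-$\sigma$-field of a standard space is c.g., but this says nothing about (2), since the measures $\mu(\omega)$ are often singular to $P$. In contrast, (4) gives the 0–1 law on $\mathcal T$ and hence on $\mathcal A$. In the language of equivalence relations, (4) says that $F$ has a hypersmooth subrelation with the same ergodic decomposition.

The main results are Theorems 8, 11 and 14. Theorem 8 proves (4). It is stated on an arbitrary probability space, so that it applies both under (3) and to all the $\sigma$-fields of Theorem 15 of [2]. Theorem 11 determines exactly when $\mathcal T$ can be built from $\mu$ and an i.i.d. uniform sequence which, together with $\mu$, generates $\mathcal B$. This is always possible once an independent uniform variable is adjoined. Theorem 14 shows that the invariant $\sigma$-field of a single transformation can take the place of $\mathcal T$, and determines when the transformation can be invertible.

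For relations with countable classes and a quasi-invariant measure, the existence of ergodic hyperfinite subrelations is classical; see [15], and [13] for a stronger result. Here the classes are arbitrary, no transformations are given in advance, and $P$ need not be related to $F$ in any way. To our knowledge, (4) and Theorems 11 and 14 are new in this generality.

Two examples show that the assumptions are needed. Let $K=\{0,1\}^\infty$ and let $\lambda$ be the coin tossing measure on $K$. We shall often use *Blackwell's theorem* [4]: in a standard space, a Borel set which is a union of atoms of a c.g. sub-$\sigma$-field belongs to that $\sigma$-field.

EXAMPLE 1 [*A failure of* (4) *with $G$ coanalytic*]. Let $V_1,V_2,\ldots$ be the cylinders of $K$ determined by initial segments, let $\Omega=\{0,1\}^{\mathbb N\times\mathbb N}$, and put

$$Z(\omega)=\bigcap_i\bigcup\{V_j:\omega(i,j)=1\}.$$

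The relation $F=\{(x,y):Z(x)=Z(y)\}$ is coanalytic. Let $\mathcal A=\mathcal I(F)$. Since $\{\omega:t\in Z(\omega)\}\in\mathcal A$ for each $t\in K$, we have $G=F$ and $\mathcal A=\mathcal A^*$. Define $c:K\to\Omega$ by letting $c(t)(i,j)=1$ exactly when $V_j$ is the cylinder of length $i$ containing $t$. Then $Z(c(t))=\{t\}$. Let $P=\lambda\circ c^{-1}$.

If $\mathcal G\supset\mathcal A$ is c.g., then $c^{-1}\mathcal G$ separates points, so it is the Borel $\sigma$-field of $K$. Taking upper limits of sets, one sees that the same holds for a tail $\sigma$-field $\mathcal T\supset\mathcal A$. Thus $\mathcal T$ has a member of probability $1/2$. To disprove (4), it suffices to show that $P$ is 0–1 on $\mathcal A$.

Suppose $A\in\mathcal A$ and $0<P(A)<1$. Let $J=\mathbb N^\infty$. There are topological embeddings $e_1:J\to c^{-1}(A)$ and $e_0:J\to c^{-1}(A^c)$, since these Borel sets are uncountable. Fix a Borel set $B\subset J$. By Theorem 13.7 of [8], there are closed sets $C_1,C_0\subset J\times J$ which the first projection maps bijectively onto $B$ and $B^c$. The set

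$$W=\{(z,e_i(w)):(z,w)\in C_i,\ i=0,1\}$$

is a union of two Polish subspaces of $J\times K$. Hence $W=\bigcap_iO_i$ with $O_i$ open. Define $\theta:J\to\Omega$ by letting $\theta(z)(i,j)=1$ exactly when $\{z\}\times V_j\subset O_i$. This is an open condition on $z$, so $\theta$-preimages of open sets are $F_\sigma$.

Now $Z(\theta(z))$ is the section $W_z$. It consists of one point, which lies in $c^{-1}(A)$ if and only if $z\in B$. Therefore $B=\theta^{-1}(A)$. It follows that the Borel subsets of $J$ have bounded rank, which is false. (This is a familiar way of proving Borel inseparability; compare Section 35.A of [8].)

Since $P$ is 0–1 on $\mathcal A$, condition (2) holds here. So (4) is strictly stronger than (2), even when $\mathcal A=\mathcal A^*$.

EXAMPLE 2 [*A failure of* (2) *and* (4) *on a nonstandard space*]. The usual Bernstein construction gives a set $M\subset K$, invariant under changes of finitely many digits, such that $M$ and $M^c$ both have outer measure 1. Let

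$$\Omega=\{(s,t,i)\in K\times K\times\{0,1\}:s\notin M\text{ or }i=I_M(t)\},$$

with the relative Borel $\sigma$-field $\mathcal B$. Call two points equivalent if they have the same $s$ and their $t$'s differ in finitely many digits. Let $\mathcal A$ be the corresponding invariant $\sigma$-field. The classes are countable, so they are the $\mathcal A$-atoms. Hence $G\in\mathcal B\otimes\mathcal B$ and $\mathcal A=\mathcal A^*$.

Let $Q$ be the product of $\lambda$ and the uniform law on $\{0,1\}$. The set $\Omega$ has outer measure 1 under $\lambda\times Q$ and under each $\delta_s\times Q$. Let $P$ and $\mu(s,t,i)$ be the respective traces. If $B$ is Borel and $B\cap\Omega\in\mathcal A$, Kolmogorov's law gives $Q(B_s)\in\{0,1\}$ for all $s\notin M$, hence for almost all $s$. So $\mathcal A$ coincides with $\sigma(s)$ up to null sets, and $\mu$ is a r.c.d. given $\mathcal A$.

For $s\in M$, the set $\{s\}\times M\times\{1\}$ belongs to $\mathcal A$ and has $\mu(s,t,i)$-measure $1/2$. By Fubini's theorem, every set of probability 1 contains a point with $s\in M$. Thus (2) fails, although the assumptions of Corollary 6 of [2] hold. By Corollary 9 below, (4) fails as well.

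**2. When the conditioning $\sigma$-field can be enlarged to a tail $\sigma$-field.** We prove (4) by constructing maps which move each point within its atom and bring given measures close together. Condition (3) is assumed in Sections 2.1–2.3.

2.1. *Preliminaries.* Finite Borel measures are extended to analytic sets by completion, and $\|\cdot\|$ denotes the total variation norm. "Countable" includes "finite." We use the following known facts.

(F1) *If $B,C\in\mathcal B$ and $F\cap(B\times C)=\varnothing$, there is $A\in\mathcal A$ with $B\subset A\subset C^c$.*

Indeed, write $[\cdot]$ for $F$-saturation, which preserves analyticity, and put $B_0=B$. Lusin's separation theorem gives successively Borel sets $B_{n+1}\supset[B_n]$ disjoint from $[C]$. Take $A=\bigcup_nB_n$. Applied to singletons, (F1) shows that $F=G$, and we write $G$ from now on.

(F2) *If $R\subset\Omega\times\Omega$ is analytic and is null for every probability measure with both marginals $P$, then $R\subset(N\times\Omega)\cup(\Omega\times N)$ for some $N\in\mathcal N$.*

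This is a consequence of Kellerer's duality theorem for Suslin sets [9]; see also [7].

(F3) *A Borel set in a product of two standard spaces, all of whose sections in one direction are countable, is a countable union of graphs of Borel maps defined on Borel sets* (Lusin–Novikov; [8], Theorem 18.10). If the sections in both directions are countable, a second application shows that the maps can be taken injective.

(F4) *Suppose the conditional law of a real random variable $W$ given $\mathcal G$ is a.s. nonatomic. Let $U$ be the conditional distribution function evaluated at $W$. Then $U$ is uniform on $(0,1)$ and independent of $\mathcal G$, and $W$ is a.s. equal to a $\mathcal G\vee\sigma(U)$-measurable variable.*

Note also that a.s. nonatomicity of conditional laws is inherited by absolutely continuous measures.

Let

$$\Phi=\{\tau:\Omega\to\Omega\ :\ \tau\text{ is Borel and }\tau(\omega)\in H(\omega)\text{ for all }\omega\}.$$

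This class is closed under composition. If $\tau\in\Phi$, then $\tau^{-1}A=A$ for all $A\in\mathcal A$, so $\sigma(\tau)$ is a c.g. $\sigma$-field containing $\mathcal A$.

As in [10], we first approach $G$ through measures. For $B,C\in\mathcal B$, a *link from $B$ to $C$* is a nonzero finite measure, concentrated on $G\cap(B\times C)$, whose marginals are absolutely continuous with respect to $P$.

LEMMA 3. *If there is no link from $B$ to $C$, then $P(B-A)=P(C\cap A)=0$ for some $A\in\mathcal A$.*

PROOF. By (F2), there is $N\in\mathcal N$ such that $G$ does not meet $(B-N)\times(C-N)$. Apply (F1). □

2.2. *Thin sets and nonatomic fibers.* The next lemma replaces a measure on a relation by a map whose graph lies in the relation. The random rounding in its proof is the device used by Aumann et al. [1] for approximate purification of mixed strategies. We iterate it while keeping control of the atoms.

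For a finite measure $\rho$ on $K\times K$, let $\rho_1,\rho_2$ be its marginals and $\rho^y$ a version of the conditional law of $x$ given $y$.

LEMMA 4. *Let $\gamma$ be a probability measure concentrated on a compact set $R\subset K\times K$, with $\gamma^y$ a.s. nonatomic. There is a Borel map $m:K\to K$ such that, under $\gamma_1$, one has $(x,m(x))\in R$ a.s. and the conditional law of $x$ given $m(x)$ is a.s. nonatomic.*

PROOF. Let $\Pi_k$ be the partition of $K$ according to the first $k$ digits. For probability measures $\rho,\rho'$ on $K\times K$, put

$$q_k(\rho)=\int\max_{a\in\Pi_k}\rho^y(a)\,\rho_2(dy),\qquad d_k(\rho,\rho')=\sum_{a\in\Pi_k}\|\rho(a\times\cdot)-\rho'(a\times\cdot)\|.$$

The sequence $q_k(\rho)$ is nonincreasing, and it tends to 0 exactly when $\rho^y$ is a.s. nonatomic. Also, $q_k(\rho)$ is the supremum of $\sum_a\rho(a\times C_a)$ over Borel partitions $(C_a)$ of $K$. Hence

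$$|q_k(\rho)-q_k(\rho')|\le d_k(\rho,\rho').\tag{5}$$

The pseudometrics $d_k$ increase with $k$ and are weakly lower semicontinuous.

*Claim.* Suppose $\rho^y$ is a.s. nonatomic. Given a Borel set $C\subset K$, an integer $k$ and $\varepsilon>0$, there are a probability measure $\rho'\ll\rho$ and a Borel set $S$ such that

$$\rho'_1=\rho_1,\qquad d_k(\rho,\rho')<\varepsilon,\qquad I_C(y)=I_S(x)\quad\rho'\text{-a.s.}$$

To prove this, let $p(x)=\rho(y\in C\mid x)$. Put $r(x,y)=p(x)$ for $y\in C$ and $r(x,y)=1-p(x)$ otherwise. Then $\rho(r<\delta)\le2\delta$ for $0<\delta<1$. Fix $l\ge k$ and take auxiliary independent variables $u_b$, $b\in\Pi_l$, uniform on $(0,1)$. Write $\mathbf E$ for expectation with respect to them. Define

$$S=\bigcup_{b\in\Pi_l}\{x\in b:u_b<p(x)\},\qquad h(x,y)=\begin{cases}1/r(x,y)&\text{if }I_S(x)=I_C(y),\\0&\text{otherwise.}\end{cases}$$

For every choice of the $u_b$, the conditional $\rho$-mean of $h$ given $x$ is 1. So $\rho'=h\rho$ has all the required properties, except possibly the bound on $d_k$. Now

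$$d_k(\rho,h\rho)=\sum_{a\in\Pi_k}\int\Big|\int_a(h-1)\,d\rho^y\Big|\,\rho_2(dy),$$

and $\mathbf Eh(x,y)=1$ whenever $r(x,y)>0$. The region $\{r<\delta\}$ therefore contributes at most $4\delta$ to the mean of this expression. For fixed $y$, the variables

$$\int_b(h-1)I_{\{r\ge\delta\}}\,d\rho^y,\qquad b\in\Pi_l,$$

are independent, centered and bounded in absolute value by $\rho^y(b)/\delta$. Their sum over $b\subset a$ has variance at most $\delta^{-2}\max_b\rho^y(b)$. Thus

$$\mathbf E\,d_k(\rho,h\rho)\le4\delta+2^k\delta^{-1}q_l(\rho)^{1/2}.$$

Choosing $\delta$ small and then $l$ large proves the claim.

Starting from $\gamma^{(0)}=\gamma$, use the claim to choose integers $k_0<k_1<\cdots$, probability measures $\gamma^{(n+1)}\ll\gamma^{(n)}$ with first marginal $\gamma_1$, and Borel sets $S_{n+1}$, such that

$$q_{k_n}(\gamma^{(n)})<2^{-n},\qquad d_{k_n}(\gamma^{(n)},\gamma^{(n+1)})<2^{-n},$$

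and the $(n+1)$st digit of $y$ equals $I_{S_{n+1}}(x)$, $\gamma^{(n+1)}$-a.s.

Let $m=(I_{S_1},I_{S_2},\ldots)$ and let $\rho$ be the law of $(x,m(x))$ under $\gamma_1$. Under $\gamma^{(n)}$, the first $n$ digits of $y$ and $m(x)$ agree a.s. Hence $\gamma^{(n)}\to\rho$ weakly, and $\rho(R)=1$. By lower semicontinuity, $d_{k_n}(\gamma^{(n)},\rho)\le2^{1-n}$. So (5) gives $q_{k_n}(\rho)\le3\cdot2^{-n}$, and $\rho^y$ is a.s. nonatomic. □

Call $B\in\mathcal B$ *thin* if $B\cap H(\omega)$ is countable for every $\omega$. Countable unions of thin sets are thin, so there is a thin set $D$ of maximal probability. Every thin set is a.s. contained in $D$.

PROPOSITION 5. *If $P(D)<1$, there is $\pi\in\Phi$ such that, under $P(\cdot\mid D^c)$, the conditional law of $\omega$ given $\pi$ is a.s. nonatomic.*

PROOF. Regard $\Omega$ as a Borel subset of $K$. Fix a Borel set $B\subset D^c$ with $P(B)>0$, and put $R=G\cap(B\times B)$. Let $\Gamma$ be the set of measures concentrated on $R$ with both marginals at most $P$. In the weak topology, $\Gamma$ is analytic ([8], Theorem 29.26). For $\gamma\in\Gamma$, let

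$$L_\gamma=\{(x,y):\gamma^y\{x\}>0\},$$

with $L_0=\varnothing$. This is a Borel set whose section at each $y$ is countable. We show that some $\gamma\in\Gamma$ is not concentrated on $L_\gamma$.

Suppose the contrary. We first prove that $\Gamma$ is then separable in norm. If not, write $\Gamma=\varphi(\mathbb N^\infty)$ with $\varphi$ weakly continuous. There are $\varepsilon>0$ and an uncountable set $Z\subset\mathbb N^\infty$ such that all pairs of distinct points of $Z$ lie in

$$O=\{(s,t):\|\varphi(s)-\varphi(t)\|>\varepsilon\}.$$

The set $O$ is open. After deleting countably many points, $Z$ has no isolated points. Every open set meeting $Z$ thus contains two disjoint clopen sets of arbitrarily small diameter which meet $Z$ and whose product lies in $O$. Iterating, we obtain a weakly continuous family $(\gamma_{(t)})_{t\in K}$ in $\Gamma$ with mutual distances greater than $\varepsilon$.

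The mixture $\bar\gamma=\int\gamma_{(t)}\,\lambda(dt)$ belongs to $\Gamma$. So $\gamma_{(t)}$ is concentrated on $L_{\bar\gamma}$ for almost all $t$. By (F3), $L_{\bar\gamma}$ is covered by countably many sets $\{(g_j(y),y):y\in K\}$ with $g_j$ Borel. Since its second marginal is at most $P$, each such $\gamma_{(t)}$ is absolutely continuous with respect to

$$\sum_j2^{-j}P\circ(g_j,\mathrm{id})^{-1}.$$

This contradicts the separability of the $L^1$ space of that measure.

So $\Gamma$ has a countable norm dense subset. Let $L$ be the union of the corresponding sets $L_\gamma$. Every member of $\Gamma$ is concentrated on $L$. If a probability measure has both marginals $P$, its restriction to $R-L$ belongs to $\Gamma$, and hence is zero. By (F2), there is $N\in\mathcal N$ with $G\cap(B-N)^2\subset L$. Then $B-N$ is thin, contrary to the maximality of $D$.

Therefore some $\gamma\in\Gamma$ gives positive mass to a compact set $R'\subset R-L_\gamma$. Its normalized restriction to $R'$ satisfies the assumptions of Lemma 4. Let $\alpha\ll P$ be the first marginal of this restriction and $m$ the map given by the lemma. Put

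$$B'=\{x\in B:(d\alpha/dP)(x)>0,\ (x,m(x))\in R'\}.$$

Then $P(B')>0$ and $m(x)\in H(x)$ on $B'$. Since $P(\cdot\mid B')$ is equivalent to $\alpha$, its conditional laws given $m$ are a.s. nonatomic.

By exhaustion, $D^c$ is a.s. a countable disjoint union of such sets $B'_j$, with maps $m_j$. Let $\pi=m_j$ on $B'_j$, and let $\pi$ be the identity elsewhere. The conditional laws of $P(\cdot\mid D^c)$ given $\pi$ are countable mixtures of nonatomic laws. □

2.3. *Bringing measures together.* A *partial transport from $B$ to $C$* is a Borel map $m:S\to C$, where $S\subset B$ is Borel and $P(S)>0$, such that

$$m(x)\in H(x)\text{ for all }x\in S\qquad\text{and}\qquad P|_S\circ m^{-1}\le P.$$

Here $P|_S=P(S\cap\cdot)$.

LEMMA 6. *If there is a link from $B$ to $C$, there is a partial transport from $B$ to $C$ or one from $C$ to $B$. If $B\cap D=\varnothing$, there is one from $B$ to $C$.*

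PROOF. Let $\gamma$ be a link. Restricting it to a rectangle on which its marginal densities are bounded, and rescaling, we can assume $\gamma_1,\gamma_2\le P$.

Suppose first that $\gamma(D^c\times\Omega)>0$. Replace $B$ by $B-D$ and restrict $\gamma$ accordingly. By Proposition 5 and (F4), under $P(\cdot\mid B)$ there is a uniform variable independent of $\pi$. Splitting its digits gives uniform variables $U,V$ such that $\pi,U,V$ are independent.

Let $g\le1$ be a density of $\gamma_1\circ\pi^{-1}$ with respect to $P|_B\circ\pi^{-1}$. Choose a Borel map $\psi$ such that $\psi(z,\cdot)$ sends the uniform law to the conditional law, under $\gamma$, of $y$ given $\pi(x)=z$. Put

$$S=B\cap\{U<g(\pi)\},\qquad m=\psi(\pi,V).$$

The image of $P|_S$ under $(\pi,m)$ equals the image of $\gamma$ under $(x,y)\mapsto(\pi(x),y)$. Since $\pi\in\Phi$, this measure is concentrated on $G\cap(\Omega\times C)$. Its second marginal is $\gamma_2\le P$. After removing a null set from $S$, the map $m$ is a partial transport from $B$ to $C$.

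The case $\gamma(\Omega\times D^c)>0$ is symmetric. In the remaining case, $\gamma$ is concentrated on a Borel subset of $G\cap(B\times C)\cap D^2$, whose sections in both directions are countable. By (F3), we can restrict $\gamma$, keeping it nonzero, to the graph of a Borel injection $m:S\to C$ contained in that set.

Both $\beta=P|_S\circ m^{-1}$ and $P$ are at least $\gamma_2$. Let $a$ and $b$ be their respective densities with respect to $\beta+P$. Then one of the sets

$$C'=m(S)\cap\{0<a\le b\},\qquad C''=m(S)\cap\{0<b<a\}$$

has positive $(\beta+P)$-measure. In the first case, restrict $m$ to $m^{-1}C'$. In the second, restrict $m^{-1}$ to $C''$. □

PROPOSITION 7. *If $\eta$ is a finite signed measure on $\mathcal B$ which vanishes on $\mathcal A$, then*

$$\inf_{\theta\in\Phi}\|\eta\circ\theta^{-1}\|=0.$$

*Consequently, given $\tau\in\Phi$, $B_1,\ldots,B_r\in\mathcal B$ and $\varepsilon>0$, there is $\theta\in\Phi$ such that*

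$$\sum_{i=1}^rE\big|P(B_i\mid\theta\circ\tau)-\mu(B_i)\big|<\varepsilon.\tag{6}$$

PROOF. For $\theta\in\Phi$, the measure $\eta\circ\theta^{-1}$ again vanishes on $\mathcal A$. By iteration, the first assertion follows if we find $\theta\in\Phi$ with $\|\eta\circ\theta^{-1}\|\le\frac78\|\eta\|$.

Assume $\|\eta\|=1$. The preceding results hold for every probability measure, and we apply them to $Q=|\eta|$. Let $\Omega^+,\Omega^-$ be a Hahn decomposition for $\eta$. Then $Q(A\cap\Omega^+)=Q(A\cap\Omega^-)$ for all $A\in\mathcal A$.

Consider the Borel maps $m:S\to\Omega^-$, with $S\subset\Omega^+$ and graph in $G$, such that $Q|_S\circ m^{-1}$ has a $Q$-density $f\le2$. One of them has no extension of the same kind with a domain of larger measure. To obtain it, start from the empty map, extend repeatedly so as to gain at least half of the supremum of the possible gains, and take the union. Fix such an $m$. In the same way, choose a maximal $m':S'\to\Omega^+$, with $S'\subset\Omega^-$ and density $f'\le2$. Put

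$$B=(\Omega^+-S)\cap\{f'\le1\},\qquad C=(\Omega^--S')\cap\{f\le1\}.$$

A partial transport from $B$ to $C$ would extend $m$, and one from $C$ to $B$ would extend $m'$. By Lemmas 6 and 3, there is $A\in\mathcal A$ with $Q(B-A)=Q(C\cap A)=0$. Hence

$$\begin{aligned}\tfrac12&=Q(\Omega^+-A)+Q(\Omega^-\cap A)\le Q(\Omega^+-B)+Q(\Omega^--C)\\&\le Q(S)+Q(f'>1)+Q(S')+Q(f>1)\le2Q(S)+2Q(S').\end{aligned}$$

By symmetry, assume $Q(S)\ge\frac18$. Let $\theta=m$ on $S$, and let $\theta$ be the identity elsewhere. Then

$$\|\eta\circ\theta^{-1}\|=Q(\Omega^+-S)+\int_{\Omega^-}|f-1|\,dQ\le1-Q(S)\le\tfrac78.$$

For the second assertion, let $\eta_i$ have $P$-density $I_{B_i}-\mu(B_i)$. It vanishes on $\mathcal A$. Since $\mathcal A\subset\sigma(\theta\circ\tau)$, the $i$th term of (6) equals $\|(\eta_i\circ\tau^{-1})\circ\theta^{-1}\|$. Taking images never increases the norm, so it suffices to apply the first assertion $r$ times and compose the resulting maps. □

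2.4. *The main result and two corollaries.* In the next theorem, nothing is assumed about $(\Omega,\mathcal B,P)$.

THEOREM 8. *Let $Y$ be a measurable map from $\Omega$ into a standard space, $F$ an analytic equivalence relation on that space, and $\mathcal A=Y^{-1}\mathcal I(F)$. Then condition* (4) *holds. In particular,* (3) *implies* (4) *for every $P$. Under* (3), *one can take $\mathcal T=\bigcap_n\sigma(\tau_n)$ with $\tau_n\in\Phi$ and $\sigma(\tau_{n+1})\subset\sigma(\tau_n)$.*

PROOF. Assume (3) first. Let $\{B_1,B_2,\ldots\}$ be a field generating $\mathcal B$, and let $\tau_0$ be the identity. By (6), choose $\tau_n=\theta_n\circ\tau_{n-1}$, with $\theta_n\in\Phi$, so that

$$\sum_{i\le n}E\big|P(B_i\mid\tau_n)-\mu(B_i)\big|<1/n.$$

Then $\mathcal T=\bigcap_n\sigma(\tau_n)$ is a tail $\sigma$-field containing $\mathcal A$. By reverse martingale convergence, $P(B\mid\mathcal T)=\mu(B)$ a.s. for $B=B_i$, and hence for each $B\in\mathcal B$. For $B\in\mathcal T$, this reads $I_B=\mu(B)$ a.s. So $\mathcal T\subset\sigma(\mathcal A\cup\mathcal N)$.

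In general, apply this to $P\circ Y^{-1}$ and $\mathcal I(F)$, obtaining $\mathcal T'=\bigcap_n\mathcal G_n$. The $\sigma$-field $\mathcal T=Y^{-1}\mathcal T'$ satisfies both inclusions in (4). It equals $\bigcap_nY^{-1}\mathcal G_n$: if $B=Y^{-1}C_n$ with $C_n\in\mathcal G_n$ for all $n$, then $B=Y^{-1}(\limsup_nC_n)$. Thus $\mathcal T$ is a tail $\sigma$-field. □

Every tail $\sigma$-field has the form required in Theorem 8, with $Y$ a sequence of real variables and $F$ the relation of eventual equality. So the next corollary covers both Theorem 15 of [2], on which its proof relies, and the theorem of Kechris.

COROLLARY 9. *If* (4) *holds and $\mu$ exists, then $\mu(\omega)$ is 0–1 on $\mathcal T$ for all $\omega$ in some $A_0$. In particular,* (2) *holds. Under* (3), *condition* (1) *holds as well.*

PROOF. Replacing $\mathcal B$ by a c.g. sub-$\sigma$-field containing $\mathcal T$, we can assume $\mathcal B$ is c.g. By (4), $\mu$ is a r.c.d. given $\mathcal T$. By Theorem 15 of [2], $\mu(x)$ is 0–1 on $\mathcal T$ for all $x$ in a set $C$ of probability 1. By Lemma 10 of [2], $\mu(\omega)(\mu=\mu(\omega))=1$ on some $A_0$. We can also assume $\mu(C)=1$ on $A_0$. Then, for each $\omega\in A_0$, there is $x\in C$ with $\mu(\omega)=\mu(x)$.

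Under (3), $H(\omega)$ is analytic. If $H(\omega)$ and its complement both contained Borel sets of positive $\mu(\omega)$-measure, (F1) would separate these by a member of $\mathcal A$. This is impossible for $\omega\in A_0$. □

Theorem 8 also characterizes (4) for arbitrary sub-$\sigma$-fields. Condition (ii) below says that $\mu$, although it may give mass 0 to the atoms, is a limit of kernels concentrated on them everywhere.

COROLLARY 10. *Let $(\Omega,\mathcal B)$ be standard and $\mathcal A\subset\mathcal B$ any sub-$\sigma$-field. The following are equivalent:*

(i) *condition* (4) *holds;*

(ii) *there are a Borel set $R\subset G$ and Borel probability kernels $\nu_n$ such that $\nu_n(\omega)\{y:(\omega,y)\in R\}=1$ for all $n$ and $\omega$, and $\nu_n(B)\to\mu(B)$ a.s. for each $B\in\mathcal B$;*

(iii) *$\mathcal A\subset\mathcal I(F)\subset\sigma(\mathcal A\cup\mathcal N)$ for some analytic equivalence relation $F$.*

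PROOF. "(i) ⇒ (ii)." Write $\mathcal T=\bigcap_n\mathcal G_n$, with $\mathcal G_n$ c.g. and nonincreasing. Let $R$ consist of the pairs lying in a common $\mathcal G_n$-atom for some $n$. Take for $\nu_n$ a r.c.d. given $\mathcal G_n$, replaced by $\delta_\omega$ on the null set where it is not concentrated on the $\mathcal G_n$-atom of $\omega$. Apply reverse martingale convergence.

"(ii) ⇒ (iii)." The equivalence relation $F$ generated by $R$ is analytic and contained in $G$. If $B\in\mathcal I(F)$, then $\nu_n(B)=I_B$ for all $n$, so $I_B=\mu(B)$ a.s.

"(iii) ⇒ (i)." Apply Theorem 8 to $\mathcal I(F)$. □

In general, $\mathcal T$ must depend on $P$. Suppose (3) holds and one $\mathcal T$ satisfies (4) for all the measures $\frac12(\delta_x+\delta_y)$ with $(x,y)\in G$. Then $\mathcal T$ separates no such pair, so $\mathcal A=\mathcal T$ is itself a tail $\sigma$-field.

**3. When the conditional 0–1 law is Kolmogorov's 0–1 law.** Condition (3) is assumed throughout this section. We regard $\mu$ as a random element of the standard space of probability measures on $\mathcal B$. The passage from a decreasing sequence of $\sigma$-fields to an independent sequence is in the spirit of Vershik's lacunary isomorphism theorem [14].

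THEOREM 11. *The following are equivalent:*

(a) *$P(B)=0$ for every thin set $B$;*

(b) *there is an i.i.d. sequence $(X_n)$ of real random variables on $\Omega$, uniform on $(0,1)$ and independent of $\mathcal A$, such that*

$$\mathcal B=\sigma(\mu,X_1,X_2,\ldots)\qquad\text{and}\qquad\mathcal A\subset\bigcap_n\sigma(\mu,X_n,X_{n+1},\ldots).\tag{7}$$

*Both relations in* (7) *are exact, and not only valid up to null sets.*

PROOF. "(b) ⇒ (a)." By (7), the map $(\mu,X_1,X_2,\ldots)$ is injective, and points with the same $(\mu,X_2,X_3,\ldots)$ lie in the same $\mathcal A$-atom. The image of a thin set is therefore a Borel set with countable sections in the direction of $X_1$. It is null by Fubini's theorem.

"(a) ⇒ (b)." Let $\{B_1,B_2,\ldots\}$ be a field generating $\mathcal B$. Say that $B$ is within $\varepsilon$ of $\mathcal G$ if $P(B\Delta C)<\varepsilon$ for some $C\in\mathcal G$. We construct maps $\tau_n\in\Phi$ and uniform variables $V_n$, $n\ge0$, and uniform variables $X_n$, $n\ge1$, with the following properties, where $\mathcal F_n=\sigma(\tau_n,V_n)$:

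(I) $X_1,\ldots,X_n,\tau_n,V_n$ are independent and generate $\mathcal B$ up to null sets;

(II) $X_{n+1},\tau_{n+1},V_{n+1}$ are $\mathcal F_n$-measurable;

(III) for $n\ge1$, each of $B_1,\ldots,B_n$ is within $1/n$ of $\sigma(\mu,X_1,\ldots,X_n)$.

Since $P(D)=0$, we can take $\tau_0=\pi$ from Proposition 5. We obtain $V_0$ from (F4), with $\mathcal G=\sigma(\pi)$ and $W$ a Borel injection of $\Omega$ into $\mathbb R$.

Suppose stage $n$ is complete, and put $\varepsilon=1/(2n+2)$. By (I), there is an $\mathcal F_n$-measurable variable $\xi$, with values in some $\{1,\ldots,r\}$, such that $B_1,\ldots,B_{n+1}$ are within $\varepsilon$ of $\sigma(X_1,\ldots,X_n,\xi)$. By (6), choose $\tau_{n+1}=\theta\circ\tau_n$ so that

$$\sum_{i=1}^rE\big|P(\xi\le i\mid\tau_{n+1})-\mu(\xi\le i)\big|<\varepsilon.\tag{8}$$

Let $W_0:\Omega\to(0,1)$ generate $\mathcal F_n$, and put $W=\xi-W_0$. Then $W$ also generates $\mathcal F_n$, and $\{W\le i\}=\{\xi\le i\}$. The uniform variable $V_n$ is a function of $W$ and is independent of $\tau_{n+1}$. Hence the conditional law of $W$ given $\tau_{n+1}$ is a.s. nonatomic.

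Let $U$ be given by (F4). It is $\mathcal F_n$-measurable, uniform and independent of $\tau_{n+1}$, and $(\tau_{n+1},U)$ generates $\mathcal F_n$ up to null sets. By construction,

$$\{\xi\le i\}=\{U\le P(\xi\le i\mid\tau_{n+1})\}\quad\text{a.s.}$$

Since $\mu$ is $\sigma(\tau_{n+1})$-measurable, (8) yields

$$\sum_{i=1}^rP\big(\{\xi\le i\}\,\Delta\,\{U\le\mu(\xi\le i)\}\big)<\varepsilon.$$

For $N$ large, this inequality remains true when $U$ is truncated to its first $N$ binary digits.

Form $X_{n+1}$ from the digits of $U$ in places $1,\ldots,N,N+2,N+4,\ldots$, and $V_{n+1}$ from those in places $N+1,N+3,\ldots$. Then (II) holds, and (I) holds at stage $n+1$. Outside a set of probability less than $\varepsilon$, the variable $\xi$ agrees with a function of $(\mu,X_{n+1})$. This gives (III) at stage $n+1$ and completes the construction.

Since $\mathcal A\subset\sigma(\tau_n)$ for all $n$, property (I) shows that $(X_n)$ is i.i.d. and independent of $\mathcal A$. Put $\mathcal H_n=\sigma(\mu,X_{n+1},X_{n+2},\ldots)$. By (III), $\mathcal H_0=\mathcal B$ up to null sets. By (II), $\mathcal H_n\subset\mathcal F_n$. As $\mathcal F_n$ is independent of $(X_1,\ldots,X_n)$, each $B\in\mathcal F_n$ satisfies

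$$I_B=P\big(B\mid\sigma(X_1,\ldots,X_n)\vee\mathcal H_n\big)=P(B\mid\mathcal H_n)\quad\text{a.s.}$$

There is thus a Borel set $\Omega_0$ of probability 1 on which all $X_n$ lie in $(0,1)$, the map $(\mu,X_1,X_2,\ldots)$ is injective, and each $\tau_n$ is a function of $(\mu,X_{n+1},X_{n+2},\ldots)$.

Fix a Borel injection $c:\Omega\to(1,2)$, and redefine $X_n=c$ on $\Omega_0^c$ for all $n$. Now $(\mu,X_1,X_2,\ldots)$ is injective on $\Omega$. If $x$ and $y$ have the same $(\mu,X_{n+1},X_{n+2},\ldots)$, then either $x=y$, or both lie in $\Omega_0$ and $\tau_n(x)=\tau_n(y)$. In either case $H(x)=H(y)$. Blackwell's theorem gives both relations in (7). □

Under (b), there is $A_0$ such that, for each $\omega\in A_0$, the measure $\mu(\omega)$ makes $\mu$ a.s. constant and $(X_n)$ i.i.d. By (7), every member of $\mathcal A$ is then $\mu(\omega)$-a.s. a tail event of $(X_n)$. So (2) is Kolmogorov's law, applied to one and the same sequence under all the measures $\mu(\omega)$, $\omega\in A_0$.

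COROLLARY 12. *Under* (a), *$P$ is 0–1 on $\mathcal A$ if and only if $\mathcal A$ is contained in the tail $\sigma$-field of an i.i.d. sequence which generates $\mathcal B$. For arbitrary $P$, this equivalence and statement* (b) *hold on $\Omega\times(0,1)$, for the product of $P$ with Lebesgue measure and the $\sigma$-field $\{A\times(0,1):A\in\mathcal A\}$.*

PROOF. If $P$ is 0–1 on $\mathcal A$, apply Theorem 11 with $\mu\equiv P$. The converse is Kolmogorov's law. The enlarged space satisfies (3). Its thin sets have countable sections at each $\omega$, so they are null. □

Analyticity is needed in Theorem 11 too. Enlarge the space of Example 1 as in Corollary 12, so that (a) holds. The argument of that example shows that any tail $\sigma$-field containing the sets $A\times(0,1)$ has a member of probability $1/2$. So (b) fails.

When (a) fails, even an independent sequence with arbitrary marginal laws need not exist on $\Omega$ itself.

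EXAMPLE 13. Let $\Omega=(0,1)$, $P(dx)=2x\,dx$, and $F=\{(x,y):x-y\in\mathbb Q\}$. Then $P$ is 0–1 on $\mathcal A=\mathcal I(F)$. Suppose an independent sequence $(X_n)$ generates $\mathcal B$ and its tail $\sigma$-field contains $\mathcal A$.

Some $X_k$ is nondegenerate. The level sets of $(X_j:j\ne k)$ lie in $F$-classes, so they are countable. By Fubini's theorem, the law of $X_k$ is discrete. Let $a\ne b$ be two of its atoms. Changing the $k$th coordinate from $a$ to $b$ defines, a.s. on $\{X_k=a\}$, a Borel injection $g$ which multiplies probabilities by a constant $\kappa$. Its graph lies in $F$ and it has no fixed points. So $g(x)=x+r$ on a set of positive measure, for some rational $r\ne0$. Comparing densities gives $x+r=\kappa x$ for almost all $x$ in that set, which is impossible.

Finally, we replace the tail $\sigma$-field by the invariant $\sigma$-field $\mathcal I_T=\{B\in\mathcal B:T^{-1}B=B\}$ of one map. Recall that $D$ is a thin set of maximal probability.

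THEOREM 14. *For every $P$, there is $T\in\Phi$ such that*

$$\mathcal A\subset\mathcal I_T\subset\sigma(\mathcal A\cup\mathcal N).\tag{9}$$

*One can take $T$ bijective if and only if $D\in\sigma(\mathcal A\cup\mathcal N)$. If $P(D)=0$, one can take $T$ bijective and $P$-preserving, and then*

$$\mu(\omega)(B)=\lim_n\frac1n\sum_{k<n}I_B(T^k\omega)\quad\text{a.s., for each }B\in\mathcal B.$$

PROOF. The first inclusion in (9) holds for all $T\in\Phi$.

Suppose $P(D)=0$. Take $(X_n)$ from Theorem 11, and list the binary digits of all the $X_n$ in one sequence $\zeta\in K$. On a Borel set of probability 1, the map $(\mu,\zeta)$ is injective. Moreover, $\zeta$ has law $\lambda$ and is independent of $\mu$.

Let $o:K\to K$ be addition of 1 with carry. It is an ergodic $\lambda$-preserving bijection, and it changes finitely many digits outside a countable invariant set. After discarding a null set, the range of $(\mu,\zeta)$ is invariant under $\mathrm{id}\times o$ and its inverse, and $\zeta$ avoids that countable set. Transfer $\mathrm{id}\times o$ to $\Omega$, and extend it by the identity. The resulting $T$ is bijective and preserves $P$. It belongs to $\Phi$ by (7). Since $o$ is ergodic, each member of $\mathcal I_T$ is a.s. equal to a member of $\sigma(\mu)$. This gives (9), and the limit formula is Birkhoff's theorem.

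Next suppose $P(D)=1$, and take $\tau_n$ and $\mathcal T$ from Theorem 8. Call $x,y$ equivalent if $x=y$, or if $x,y\in D$ and $\tau_n(x)=\tau_n(y)$ for some $n$. This relation has countable classes and is an increasing union of smooth relations, that is, of relations given by equality of the values of a Borel function. By Theorem 5.1 of [6], any such relation is the orbit relation of a Borel bijection $T$. Clearly $T\in\Phi$ and $TD=D$.

If $B\in\mathcal I_T$, Blackwell's theorem, applied on $D$, gives $C_n\in\sigma(\tau_n)$ with $B\cap D=C_n\cap D$. So $B$ is a.s. equal to $\limsup_nC_n\in\mathcal T$, and (9) holds.

Now let $0<P(D)<1$, and put $A_1=\{\mu(D)>0\}\in\mathcal A$. Since $P(D-A_1)=0$, we can assume $D\subset A_1$. Define $T$ on $A_1^c$ by the first case, applied to $P(\cdot\mid A_1^c)$, or as the identity if $A_1^c$ is null. Define $T$ on $D$ by the second case, applied to $P(\cdot\mid D)$. If $D\in\sigma(\mathcal A\cup\mathcal N)$, then $A_1-D$ is null. Taking the identity there gives a bijection satisfying (9).

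Otherwise, let $B\subset A_1-D$ be Borel with $P(B)>0$. No $A\in\mathcal A$ satisfies $P(B-A)=P(D\cap A)=0$, because $\mu(D)$ would vanish a.s. on $A$. By Lemmas 3 and 6, there is a partial transport from $B$ to $D$. By exhaustion, we can define $T$ on $A_1-D$, with $T\in\Phi$, so that almost all of $A_1-D$ is sent into $D$ and $P|_{A_1-D}\circ T^{-1}\ll P$.

Let $C\in\mathcal I_T$. By the first two cases, $C-A_1$ is a.s. equal to a member of $\mathcal A$, and $C\cap D=A\cap D$ a.s. for some $A\in\mathcal A$. For almost all $x\in A_1-D$,

$$I_C(x)=I_C(Tx)=I_A(Tx)=I_A(x).$$

Thus $C\cap A_1=A\cap A_1$ a.s., and (9) follows.

Conversely, suppose a bijection $T\in\Phi$ satisfies (9). The set $\bigcup_{k\in\mathbb Z}T^kD$ is thin, contains $D$, and belongs to $\mathcal I_T$. By maximality it is a.s. equal to $D$. Hence $D\in\sigma(\mathcal A\cup\mathcal N)$. □
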